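# Learning Nonlinear Input-Output Maps with Randomly Coupled Dissipative Quantum Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Nurdin proved that a class of dissipative spin systems is universal for input-output maps with fading memory. Their theorem selects the system according to the target and does not bound its size. We prove that the randomly coupled systems of their numerical study, one for each number $n$ of qubits, almost surely form a universal family when the input is weak and one qubit is read at many times within each step. For large $n$, such a system recovers its last $\lfloor 4^n/n^9\rfloor$ inputs uniformly over all input sequences. This gives an explicit error bound for every fading memory map, with only a polynomial output being trained. No $n$-qubit system recovers more than $4^n$ inputs, so the exponential rate is optimal. These results concern exact expectations. We also construct a system that recovers $(1-o(1))4^n$ inputs from a number of measurements polynomial in the number of inputs recovered.

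## I. Introduction

Near-term quantum processors have few qubits, and their interactions are controlled only imperfectly. Quantum reservoir computing [2] is suited to both limitations. An input sequence drives a dissipative system whose couplings are not tuned, and learning is confined to a classical function of measured expectations. The scheme rests on two hopes: that untuned couplings are good enough, and that the $4^n-1$ real parameters of an $n$-qubit state can be put to use.

The natural targets are input-output (I/O) maps with fading memory [3]. A family of systems is *universal* if it approximates each such map uniformly. Classical examples include echo state networks (ESNs) and state-affine systems [4], and error bounds are known for certain random ESNs [5]. Chen and Nurdin [1] established a quantum counterpart by applying the Stone-Weierstrass theorem to banks of non-interacting subsystems, whose number and couplings depend on the target. Their simulations instead use one interacting subsystem with random couplings, for which their theorem gives no guarantee. They left open whether the exponential size of its Hilbert space is a provable resource.

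Universality has since been proved for classes of noisy circuits [6], Gaussian oscillator networks [7] and spins with engineered losses [8]. Two quantitative results are closest to this work. Gonon, Martínez-Peña and Ortega [9] obtain error bounds and linear outputs for trainable circuits whose memory is carried by classical feedback. Ehlers et al. [10] prove universality of one atom-mirror device in a linear limit and show that its non-resonance conditions are generic. Their error bound holds at a designed operating point and uses one field mode for each remembered input. A recent survey [11] stresses that existing theorems do not apply to an arbitrary quantum evolution. For a given system, Krylov and Volterra dimensions count the available features [12, 13], but they do not bound the uniform approximation error.

Here we prove both hopes for the Hamiltonian and the random ensemble of [1], in the regime of weak inputs and exact expectations. To our knowledge, no earlier universality theorem covers a randomly coupled interacting spin system, or recovers a number of past inputs exponential in the number of qubits.

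Sec. II fixes the definitions. Sec. III gives an approximation criterion for an individual system, and Sec. IV applies it to random couplings. Sec. V shows optimality, compares with classical schemes and treats finitely many measurements. Sec. VI discusses the limitations. Formal statements and proofs are in the Appendix.

## II. Fading memory maps

Inputs are sequences $u=\{u_k\}_{k\in\mathbb Z}$ with values in $[0,1]$. A causal time-invariant map $M$ is determined by the functional $F(u)=M(u)_0$ of the history $(\ldots,u_{-1},u_0)$. A *null sequence* is a sequence $w_0\ge w_1\ge\cdots$ in $(0,1]$ that tends to zero. It defines the norm $\|u\|_w=\sup_{j\ge0}w_j|u_{-j}|$, and $M$ has *$w$-fading memory* if $F$ is continuous in this norm.

On the set of histories this norm induces the product topology, which is compact. Hence the modulus of continuity
$$\mu_F(r)=\sup\{|F(u)-F(v)|:\|u-v\|_w\le r\}$$
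tends to zero with $r$. We call $F$ *Lipschitz* if $\mu_F(r)\le r$ for all $r$.

## III. Learning fading memory maps with a given dissipative quantum system

Let $T_0+sT_1$ be a completely positive trace preserving (CPTP) map on $n$ qubits for each $s\in[-1,1]$. We consider the dynamics
$$\rho_k=T(u_k)\rho_{k-1},\qquad T(u)=T_0+\delta(2u-1)T_1,\tag{1}$$
with an *input gain* $\delta\in(0,1]$. The output is $\bar y_k=h(z_k)$, where $z_k$ is a vector of expectations and $h$ is a polynomial.

We say that the system *recalls $m$ inputs to accuracy $\eta$* if affine functions of $z_k$ reproduce $u_k,\ldots,u_{k-m+1}$ within $\eta$ for every input sequence. Such a system approximates every fading memory map with error arbitrarily close to $\mu_F(\max\{w_m,\eta\})$ or smaller (Appendix B, Lemma 4).

Suppose that $T_0$ has spectral radius below one on traceless operators, and let $\rho_*$ be its fixed state. Define
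$$b=T_1\rho_*,\qquad \mathcal K=\operatorname{span}_{\mathbb R}\{T_0^jb:j\ge0\},\qquad \Lambda=\sum_{i=1}^{\kappa}\left(1-|\lambda_i|^2\right),\tag{2}$$
where $\kappa=\dim\mathcal K$ and $\lambda_1,\ldots,\lambda_\kappa$ are the eigenvalues of $T_0$ on $\mathcal K$. Thus $\Lambda$ is the total damping of the modes that the input reaches.

Appendix B, Theorem 6, shows that at small gain the state recalls $m$ inputs to accuracy $e^{-m/2}$ whenever $7n\le m\le\Lambda/9$. Any sequence of fully observed systems with $\Lambda/n\to\infty$ is therefore universal at small gain. It need not be closed under sums or products.

For linear reservoirs, $\kappa$ is known to govern the mean-square memory capacity summed over all delays [14]. That capacity may be spread thinly over many delays, whereas $\Lambda$ controls the worst-case error at each recent delay. Our proof uses Blaschke products, as in the theory of rational bases for system identification [15].

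## IV. A universal class of randomly coupled systems

We take the model of [1] with a single subsystem. It has system qubits $1,\ldots,n$, an ancilla labelled $0$, and the Hamiltonian
$$H=\sum_{0\le i<j\le n}J_{ij}(X_iX_j+Y_iY_j)+\alpha\sum_{j=0}^nZ_j.\tag{3}$$
With $U=e^{-i\tau H}$, one step is
$$\rho_k=\operatorname{Tr}_0\!\left[U(\rho_{k-1}\otimes\sigma_k)U^\dagger\right],\qquad \sigma_k=\tfrac12\left(I+\delta(2u_k-1)Z_0\right).\tag{4}$$
The encoding of [1] is the case $\delta=1$. Using the time multiplexing of [2], we record the expectation of $Z_1$ at $V=4^n$ times in each step:
$$z_{k,v}=\operatorname{Tr}\!\left[Z_1e^{-iHv\tau/V}(\rho_{k-1}\otimes\sigma_k)e^{iHv\tau/V}\right],\qquad v=1,\ldots,V.\tag{5}$$

**Main result** (Appendix D, Theorem 14). *For each $n$, draw the couplings independently and uniformly from $[-1,1]$ and put $\tau=1$. Let $m=\lfloor4^n/n^9\rfloor$. With probability one, the following holds for all large $n$ and all gains below a positive threshold that depends only on the system. The system forgets its initial state. For every null sequence $w$, every $w$-fading memory map $M$ with functional $F$, and every $\epsilon>0$, there is a polynomial $h$ with*
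$$\sup_u\sup_k|M(u)_k-h(z_k)|\le\mu_F\!\left(\max\{w_m,e^{-m/2}\}\right)+\epsilon.\tag{6}$$

If $\tau$ is also drawn uniformly from $(0,1]$, then $m$ can be taken proportional to
$$D_n=\binom{2n}{n}\sim\frac{4^n}{\sqrt{\pi n}},$$
with any prescribed probability below one.

The main step is to show that the input reaches nearly every operator allowed by the symmetries of (3). This requires the energy gaps within symmetry sectors to be distinct. Distinct gaps are known to be generic among general local Hamiltonians [16], and they underlie tomography from the time record of one observable [17]. The family (3) has no site-dependent fields or $ZZ$ terms with which to lift degeneracies, so it needs its own argument. We prove that analytic continuation in the couplings permutes its energy levels doubly transitively.

## V. Comparison of resources

### A. Optimality

Appendix E, Theorem 15, shows that a system whose state has $D$ real parameters recalls at most $D+1$ inputs. For $n$ qubits $D=4^n-1$, so the exponential rate in the main result cannot be improved. The steady states of (4) commute with $\sum_{j\ge1}Z_j$, which gives $D=D_n-1$. The result for random $\tau$ is therefore optimal within this model up to a constant factor.

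Training the dynamics does not change the rate. There is one Lipschitz target on which every $n$-qubit system has error at least $\frac12w_{4^n+2n-1}$. For example, let $w_j=(1+j)^{-a}$ with $a>0$. The random system and the best system designed for the target then both have worst-case error $4^{-an+O(\log n)}$ on Lipschitz targets. A fixed system read through the $n$ expectations used in [1] has worst-case error at least $\frac12(n+1)^{-a}$.

### B. Comparison with ESNs and dephased systems

The same theorem applies to classical schemes. An ESN needs at least $\lfloor4^n/n^9\rfloor$ nodes to match the recall of the random $n$-qubit system. A system whose density operator stays diagonal recalls at most $2^n$ inputs, so it needs $2n-O(\log n)$ bits to do so. In this sense the off-diagonal elements are indispensable, as the simulations in [1] suggested.

### C. Finitely many measurements

Appendix E, Theorem 16, gives an explicit $n$-qubit system, outside the family (3), that recalls $L=(1-o(1))4^n$ inputs at full gain and to any prescribed accuracy. It attains the optimal leading constant. Accuracy $2\eta$ is reached with probability $1-\beta$ by measuring $\lceil L^3\eta^{-4}\ln(2L/\beta)\rceil$ copies.

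## VI. Discussion

Our protocol differs from that of [1] in two ways. The first is time multiplexing. Some enlargement of the output is unavoidable, because $n$ expectations recall at most $n$ inputs. The second is the small gain. We do not know whether the main result holds at $\delta=1$.

For the random systems we do not bound the gain threshold, the washout time or the output weights, so the measurement cost may be very large. The bound on $m$ is asymptotic and says nothing about the two to six qubits simulated in [1]. The dynamics is also noiseless. Under local depolarizing noise, the memory visible at fixed precision is limited by the number of fresh qubits per step, whatever the size of the system [22]. Even for the explicit system, the saving concerns qubits per copy, and we claim no advantage in total hardware or running time.

As in [1], the output is a polynomial. A linear output cannot suffice here, since the state is affine in each input and so cannot reproduce $u_k^2$; see also [23].

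## VII. Conclusion and outlook

Randomly coupled spin systems with one ancilla are almost surely universal under weak driving, and they remember $m$ inputs with the optimal $(\frac12+o(1))\log_2m$ qubits. It remains to treat full gain, and to determine how much of this memory a random system retains under a polynomial measurement budget.

## VIII. Appendix

Throughout, $\|\cdot\|_2$ is the Hilbert-Schmidt norm and $x_k=2u_k-1$.

### A. The convergence property

**Definition 1** (Convergence [1]). A system is *convergent* if the distance between two trajectories driven by the same input tends to zero, uniformly in the input and the initial states. We then write $\rho_k$ for the steady state obtained by starting in the infinite past.

**Theorem 2.** *Suppose that $T_0$ has spectral radius below one on traceless operators. For all small $\delta$, system (1) is convergent, $\rho_k$ depends continuously on the history, and uniformly in $u$,*
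$$\rho_k=\rho_*+\delta\xi_k+O(\delta^2),\qquad \xi_k=\sum_{j\ge0}x_{k-j}T_0^jb.\tag{7}$$

*Proof.* Choose a norm on traceless Hermitian operators in which $T_0$ is a strict contraction. For small $\delta$, all $T(u)$ contract this norm by a factor $r<1$ independent of $u$ and $\delta$. This gives convergence.

The deviation $\Delta_k=\rho_k-\rho_*$ satisfies $\Delta_k=T(u_k)\Delta_{k-1}+\delta x_kb$, and $b$ is traceless. Hence
$$\Delta_k=\delta\sum_{j\ge0}x_{k-j}T(u_k)\cdots T(u_{k-j+1})b.$$
The series converges uniformly, so $\Delta_k$ is continuous in the history and is $O(\delta)$. The recursion can also be written as
$$\Delta_k=T_0\Delta_{k-1}+\delta x_kb+\delta x_kT_1\Delta_{k-1}.$$
Its last term is traceless and $O(\delta^2)$. Iterating gives (7). ∎

### B. The universality property

**Definition 3** (Recall). A convergent system with features $z_k\in[-1,1]^V$ *recalls $m$ inputs to accuracy $\eta<\frac12$* if there are affine functions $\ell_0,\ldots,\ell_{m-1}$ such that $|\ell_j(z_k)-u_{k-j}|\le\eta$ for all $u$, $k$ and $j<m$.

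**Lemma 4.** *For such a system, every $w$-fading memory map $M$ and every $\epsilon>0$, there is a polynomial $h$ with $|M(u)_k-h(z_k)|\le\mu_F(\max\{w_m,\eta\})+\epsilon$ for all $u$ and $k$.*

*Proof.* Let $\hat u(z)$ be the history whose entry at delay $j<m$ is the point of $[0,1]$ nearest to $\ell_j(z)$, and whose other entries are zero. Then $\|u-\hat u(z_0)\|_w\le\max\{w_m,\eta\}$. The function $F\circ\hat u$ is continuous on $[-1,1]^V$, so it is within $\epsilon$ of a polynomial. Time invariance extends the bound to all $k$. ∎

**Lemma 5.** *Under the hypothesis of Theorem 2, for each $j\ge0$ there is a real linear functional $f_j$ on $\mathcal K$ with*
$$\sum_{i\ge0}\left|f_j(T_0^ib)-\mathbf 1_{i=j}\right|\le(1+\pi\kappa)\,2^{j+1}e^{-\Lambda/6}.$$

*Proof.* Put $q(z)=\prod_i(1-\lambda_iz)$ and $\tilde q(z)=\prod_i(z-\lambda_i)$. Both have real coefficients. Since $\tilde q(T_0)b=0$, each functional $f$ on $\mathcal K$ satisfies
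$$\sum_{i\ge0}f(T_0^ib)z^i=\frac{p(z)}{q(z)},\qquad\deg p<\kappa.$$
The map $f\mapsto p$ is injective. By dimension, every real $p$ of degree below $\kappa$ occurs.

Let $B=\tilde q/q=\sum_iB_iz^i$. The eigenvalues are closed under conjugation, so $B$ is the Blaschke product $\prod_i(z-\lambda_i)/(1-\bar\lambda_iz)$. Define
$$g(z)=\sum_{i\le j}B_iz^{j-i},\qquad p(z)=z^jq(z)-\tilde q(z)g(z).$$
Then $z^{\kappa+j}p(1/z)=q(z)\sum_{i>j}B_iz^i$ vanishes to order at least $j+1$ at zero, so $\deg p<\kappa$. The corresponding functional $f_j$ has generating function $z^j-B(z)g(z)$. The sum in the lemma is therefore at most
$$\Big(\sum_{i\ge0}|B_i|\Big)\Big(\sum_{i\le j}|B_i|\Big).$$

Hardy's inequality [24] states that $\sum_i|a_i|/(i+1)\le\pi\|\phi\|_{H^1}$ for $\phi=\sum_ia_iz^i$. The mean of $|B'|$ on the unit circle equals the degree $\kappa$. Taking $\phi=B'$ bounds the first factor by $1+\pi\kappa$.

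On $|z|=\frac12$ we have
$$1-\left|\frac{z-\lambda}{1-\bar\lambda z}\right|^2=\frac{(1-|z|^2)(1-|\lambda|^2)}{|1-\bar\lambda z|^2}\ge\frac{1-|\lambda|^2}{3}.$$
Hence $|B|\le e^{-\Lambda/6}$ there. Cauchy's estimate gives $|B_i|\le2^ie^{-\Lambda/6}$, which bounds the second factor. ∎

**Theorem 6.** *Assume the hypothesis of Theorem 2, and let $7n\le m\le\Lambda/9$. For all small $\delta$, the expectations of the Pauli strings in $\rho_k$ recall $m$ inputs to accuracy $e^{-m/2}$.*

*Proof.* We have $\frac12(1+\pi\kappa)\le8^n\le e^{0.3m}$ and $2^me^{-\Lambda/6}<e^{-0.8m}$. By Lemma 5, for $j<m$,
$$\sup_u\left|\tfrac12+\tfrac12f_j(\xi_k)-u_{k-j}\right|<e^{-m/2}.\tag{8}$$
Extend $f_j$ linearly to all Hermitian operators. By (7), replacing $\xi_k$ with $(\rho_k-\rho_*)/\delta$ changes the left side by $O(\delta)$. ∎

### C. Energy gaps of the XY Hamiltonian

In this subsection there are $p$ qubits and $H=\frac12\sum_{i<j}J_{ij}(X_iX_j+Y_iY_j)$. The factor $\frac12$ does not affect the conclusions.

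Let $W_{p,\nu}$ be the span of the basis states with $\nu$ ones, and let $\chi_{p,\nu}(z;J)$ be the characteristic polynomial of $H$ on it. The flip $\Theta=X^{\otimes p}$ commutes with $H$ and maps $W_{p,\nu}$ onto $W_{p,p-\nu}$. For even $p$ it splits $W_{p,p/2}$ into eigenspaces $W_p^\pm$ of equal dimension, with characteristic polynomials $\chi_p^\pm$. The *blocks* are the spaces $W_{p,\nu}$ with $\nu<p/2$ and, for even $p$, the spaces $W_p^\pm$. To *isolate* a qubit is to set all its couplings to zero.

We allow complex $J$. If a block has simple spectrum at one point, it does so on the connected complement of a hypersurface. Continuation along loops in this set permutes the eigenvalues and defines the *monodromy group*. Deleting further hypersurfaces does not change this group. We use three standard facts.

1. An invariant polynomial in the eigenvalues is a polynomial in $J$, by the Riemann extension and Liouville theorems. In particular, orbits of roots correspond to irreducible factors.
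2. Identities between analytic branches persist under continuation.
3. Restricting $J$ to a linear subspace on which the spectrum is generically simple gives a subgroup.

We also use that the permutation character of a doubly transitive group is $1+\psi$ with $\psi$ irreducible.

**Lemma 7.** *Each block has generically simple spectrum and a doubly transitive monodromy group. In particular, its characteristic polynomial is irreducible. Moreover, $\chi_p^+\ne\chi_p^-$.*

*Proof.* For the last claim, put $J_{12}=J_{34}=\cdots=1$ and let the other couplings vanish. The eigenvalue $p/2$ is then simple on $W_{p,p/2}$, so it belongs to only one of $W_p^\pm$.

For the rest we use induction on $p$. Blocks of dimension one are trivial, which covers $p\le2$ and $\nu=0$.

Let $p=2\nu\ge4$, and let $\Theta'$ flip the first $p-1$ qubits. The map
$$v\mapsto(v\otimes|1\rangle\pm\Theta'v\otimes|0\rangle)/\sqrt2\tag{9}$$
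identifies $W_{p-1,\nu-1}$ with $W_p^\pm$. It intertwines the Hamiltonians when qubit $p$ is isolated. The claim for $W_p^\pm$ follows from fact 3.

Now let $1\le\nu<p/2$, and write $\chi=\chi_{p,\nu}$. On a suitable subspace $\mathcal L$ of couplings, $\chi$ splits into distinct irreducible *pieces*:

- If $p=3$, set $J_{13}=0$. The pieces are $z^2-J_{12}^2-J_{23}^2$ and $z$.
- If $p>2\nu+1$, isolate qubit $p$. The pieces are $\chi_{p-1,\nu}$ and $\chi_{p-1,\nu-1}$.
- If $p=2\nu+1\ge5$, isolate qubit $p$. The pieces are $\chi_{p-1,\nu-1}$, $\chi_{p-1}^+$ and $\chi_{p-1}^-$. With $N=\frac12\binom{2\nu}{\nu}$, their degrees are $2N\nu/(\nu+1)$, $N$ and $N$. The first lies strictly between $N$ and $2N$.

Thus the spectrum is generically simple. In each case one piece has strictly largest degree. The monodromy group $G$ of $\chi$ contains the group $G_0$ of $\mathcal L$, which is doubly transitive on the roots of each piece.

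*Transitivity for $\nu=1$.* If $\chi$ were reducible, it would have a unique linear factor. This factor would be invariant under relabelling of the qubits, and so of the form $z-c\sum J_{ij}$. Restricting to $\mathcal L$ gives $c=0$. But when all couplings equal one, the eigenvalues are $p-1$ and $-1$. So $z$ is not a factor.

*Transitivity for $\nu\ge2$.* Let $P$ be the monic irreducible factor of $\chi$ whose restriction contains the piece $\chi_{p-1,\nu-1}$. By the degrees above, no other irreducible factor has the same degree. Hence $P$ and $\chi/P$ are invariant under relabelling.

Let $J^{(ij)}$ be the point at which $J_{ij}=1$ and all other couplings vanish. At $J^{(12)}$ every piece has the root $1$; for $\chi_{p-1}^\pm$ this follows from (9). So $P$ has the root $1$ at $J^{(12)}$, and by symmetry also at $J^{(p-1,p)}$.

If qubits $p-1$ and $p$ are coupled only to each other, with strength $t$, then
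$$\chi(z)=\chi_{p-2,\nu}(z)\,\chi_{p-2,\nu-2}(z)\,\chi_{p-2,\nu-1}(z-t)\,\chi_{p-2,\nu-1}(z+t).$$
At $J^{(p-1,p)}$ only the third factor has the root $1$. This factor is irreducible by induction, so it divides the restriction of $P$. Hence $\chi/P$ does not have the root $1$ at $J^{(p-1,p)}$, nor by symmetry at $J^{(12)}$. It therefore contains no piece, and $\chi=P$.

*Double transitivity.* Let $\Omega_1,\Omega_2$ and possibly $\Omega_3$ be the root sets of the pieces, with $\Omega_1$ the largest. For $i>1$, the permutation characters of $G_0$ on $\Omega_1$ and $\Omega_i$ share only the trivial constituent, because their degrees differ. So $G_0$ is transitive on $\Omega_1\times\Omega_i$.

Colour a pair of distinct roots red if it lies in the $G$-orbit of the ordered pairs within $\Omega_1$, and blue otherwise. The colouring is symmetric, each $\Omega_1\times\Omega_i$ has one colour, and the blue graph is regular because $G$ is transitive.

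Suppose that some $\Omega_1\times\Omega_i$ is blue. Counting from $\Omega_i$, the blue degree is at least $|\Omega_1|$. Counting from $\Omega_1$, this forces three pieces, with both $\Omega_1\times\Omega_2$ and $\Omega_1\times\Omega_3$ blue. Then $\Omega_1$ is a component of the red graph. All components have equal size, so $\binom{2\nu}{\nu-1}$ divides $\binom{2\nu+1}{\nu}$. Their ratio is $2+1/\nu$ with $\nu\ge2$, a contradiction. Hence the blue degree is zero and every pair is red. ∎

**Lemma 8.** *For even $p\ge4$, the joint monodromy group of $W_p^+$ and $W_p^-$ is transitive on pairs $(E_a^+,E_b^-)$ of their eigenvalues.*

*Proof.* With qubit $p$ isolated, the two spectra coincide. Label them so that $E_a^+=E_a^-$ there. By Lemma 7, loops in this subspace have two orbits on pairs, namely $a=b$ and $a\ne b$. If the lemma fails, the first is an orbit of the full group. Then $R(J)=\sum_a(E_a^+-E_a^-)^2$ is a polynomial bounded by a multiple of $\|J\|^2$, and so is a quadratic form.

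Let $J_{1p}=t$ be the only coupling of qubit $p$. Under (9), $H$ acts on $W_p^\pm$ as $H'\pm tH''$. Here $H'$ is the Hamiltonian of the first $p-1$ qubits and
$$H''=|0\rangle\langle0|_1\otimes X_2\cdots X_{p-1},$$
both acting on $W_{p-1,p/2-1}$. For real $H'$ with simple spectrum and eigenvectors $|a\rangle$, perturbation theory gives
$$R=4t^2\sum_a\langle a|H''|a\rangle^2+O(t^3).$$
Since $R$ is a quadratic form, the sum does not depend on $H'$.

When qubit 1 is isolated in $H'$, the operators $H'$ and $H''$ commute. The spectrum of $H'$ is still generically simple: it is $\{0,\pm J_{23}\}$ for $p=4$, and the third splitting in Lemma 7 applies for $p\ge6$. The sum thus equals $\|H''\|_2^2$. It follows that $H''$ is diagonal in the eigenbasis of every real $H'$ with simple spectrum, and by continuity commutes with every $H'$. This is false, because $(H'')^2=|0\rangle\langle0|_1$ does not commute with the coupling of qubits 1 and 2. ∎

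Let $\mathcal S_p$ be the complex space of operators $Q$ that commute with $\sum_jZ_j$ and satisfy $\Theta Q\Theta=-Q$. It contains $Z_1$ and has dimension $\frac12\binom{2p}{p}$.

**Theorem 9.** *Let $p\ge3$. For almost every real $J$, the kernel of $[H,\cdot\,]$ on $\mathcal S_p$ has dimension at most $2^{p-1}$. Every nonzero eigenvalue is simple, and its eigenvector is not orthogonal to $Z_1$.*

*Proof.* An orthogonal eigenbasis of $\mathcal S_p$ consists of two kinds of operator:

- $|a\rangle\langle b|-\Theta|a\rangle\langle b|\Theta$, for eigenvectors in one block $W_{p,\nu}$, with eigenvalue $E_a-E_b$;
- for even $p$, $|a^+\rangle\langle b^-|$ and its adjoint, with eigenvalues $\pm(E_a^+-E_b^-)$.

The first kind with $a=b$ accounts for $\sum_{\nu<p/2}\binom p\nu\le2^{p-1}$ elements. Call the eigenvalues of the others *gaps*.

In a block $W_{p,\nu}$ of dimension $N\ge3$, the linear relations $\sum_ac_aE_a\equiv0$ form a space invariant under monodromy. The vectors with $\sum_ac_a=0$ form an irreducible representation, and not all of them are relations. So none of them except zero is a relation. The $N(N-1)$ gaps are therefore distinct analytic functions. They form one orbit, so they are the roots of an irreducible polynomial.

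Let $W_p^\pm$ have dimension $N\ge3$. By Lemma 8, their two zero-sum representations are inequivalent. Neither consists of relations, so every relation among the $E_a^\pm$ has constant coefficients on each block. An identity between two different gaps would be a nonzero relation with at most two terms from each block, which is impossible. These gaps are thus the roots of two distinct irreducible polynomials of degree $N^2$.

The degrees $N(N-1)$ differ for different $\nu$ and are never squares. So all these irreducible polynomials are distinct from each other and from $z$. Their product with $z$ has a discriminant that is a nonzero polynomial in $J$. Hence the gaps are distinct and nonzero almost everywhere.

Finally, let $P_a$ be the spectral projections within the blocks. The function $\operatorname{Tr}(P_aZ_1P_bZ_1)$ is analytic in $J$ and equals $|\langle a|Z_1|b\rangle|^2$ at real points. In each orbit of gaps, at least one such function is not identically zero. Indeed, $Z_1$ does not commute with $H$ on $W_{p,\nu}$ when $\nu\ge1$ and $J_{12}\ne0$, and $Z_1$ maps $W_p^+$ onto $W_p^-$. By transitivity none is identically zero. Their product is a nonzero single-valued analytic function on a connected set, so its real zeros have measure zero. ∎

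### D. A universal class

We return to (3)–(5), with $n\ge3$. The term in $\alpha$ generates a global rotation about the $Z$ axis. This rotation commutes with the coupling terms, with $\sigma_k$ and with $Z_1$. It affects neither convergence nor the features, so we set $\alpha=0$.

Write $U_{ab}=\langle a|U|b\rangle$ for the blocks of $U$ in the ancilla basis. Then $T_0Q=\frac12\sum_{a,b}U_{ab}QU_{ab}^\dagger$ fixes $\rho_*=I/2^n$. Unitarity gives
$$b=2^{-n}\left(U_{10}U_{10}^\dagger-U_{01}U_{01}^\dagger\right).\tag{10}$$
Since $U$ commutes with the global flip and with $\sum_{j\ge0}Z_j$, the map $T_0$ preserves $\mathcal S_n$, and $b\in\mathcal S_n$.

For fixed $\tau>0$, call $J$ *generic* if:

1. the $2^n$ numbers $\sum_j\pm J_{0j}^2$ are distinct;
2. no two distinct eigenvalues of $[H,\cdot\,]$ differ by a multiple of $2\pi/\tau$;
3. the conclusion of Theorem 9 holds for the $n+1$ qubits.

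Almost every $J$ is generic. For condition 2, note that it fails at only countably many points of each ray through the origin.

**Lemma 10** (Mixing). *Let $J$ be generic. If $Q\otimes I$ is an eigenvector of $[H,\cdot\,]$, then $Q$ is a scalar. Moreover, $T_0$ has spectral radius below one on traceless operators.*

*Proof.* Let $A=\sum_jJ_{0j}|0\rangle\langle1|_j$. The off-diagonal ancilla blocks of the eigenvalue equation give $[A,Q]=[A^\dagger,Q]=0$. So $Q$ commutes with $[A,A^\dagger]=\sum_jJ_{0j}^2Z_j$, and is diagonal by condition 1. That condition also makes every $J_{0j}$ nonzero, so $[A,Q]=0$ forces all diagonal entries to agree.

The operator $(T_0Q)\otimes I$ is an orthogonal projection of $U(Q\otimes I)U^\dagger$. Hence $T_0$ does not increase $\|\cdot\|_2$. If $T_0Q=\lambda Q$ with $|\lambda|=1$, then $U(Q\otimes I)U^\dagger=\lambda Q\otimes I$. By condition 2, $Q\otimes I$ is an eigenvector of $[H,\cdot\,]$, so $Q$ is a scalar. ∎

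**Lemma 11** (Observability). *Let $J$ be generic, and let $\widetilde Q=Q\otimes I+sZ_0$ with $Q\in\mathcal S_n$. If $\operatorname{Tr}[Z_1e^{-iHt}\widetilde Qe^{iHt}]=0$ at the $V$ times in (5), then $Q=0$ and $s=0$.*

*Proof.* Decompose $\widetilde Q\in\mathcal S_{n+1}$ into eigencomponents $\widetilde Q_\omega$ of $[H,\cdot\,]$. The trace equals $\sum_\omega e^{-i\omega t}\operatorname{Tr}[Z_1\widetilde Q_\omega]$. There are at most $\dim\mathcal S_{n+1}\le4^n$ terms, and the numbers $e^{-i\omega\tau/V}$ are distinct by condition 2. By the Vandermonde determinant, every coefficient vanishes.

Condition 3 then gives $\widetilde Q_\omega=0$ for $\omega\ne0$. So $\widetilde Q-s\sum_{j\ge0}Z_j$ commutes with $H$. It is traceless and acts trivially on the ancilla, so it vanishes by Lemma 10. The trace now equals $2^{n+1}s$, which gives $s=0$ and $Q=0$. ∎

**Lemma 12** (Reachability). *For fixed $\tau>0$ and almost every $J$, we have $\kappa\ge\kappa_n:=\dim\mathcal S_n-2^{n-1}$.*

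*Proof.* The Gram determinant of $b,T_0b,\ldots,T_0^{\kappa_n-1}b$ is real analytic in $J$. It suffices to find one point where it is nonzero.

Take an XY Hamiltonian $H_S$ on the $n$ system qubits that satisfies Theorem 9, and put $H=tH_S+\varepsilon(X_0X_1+Y_0Y_1)$. As $\varepsilon\to0$, the map $T_0$ tends to conjugation by $e^{-i\tau tH_S}$, and
$$\varepsilon^{-1}U_{10}\to-2i\int_0^\tau e^{-i(\tau-s)tH_S}\,|0\rangle\langle1|_1\,e^{-istH_S}\,ds.$$
The same holds for $U_{01}$ with $|1\rangle\langle0|_1$. By (10), $\varepsilon^{-2}b$ tends to an operator $b(t)\in\mathcal S_n$ that is continuous in $t$, with $b(0)=2^{2-n}\tau^2Z_1$.

By Theorem 9, for small $t>0$ the operator $b(t)$ has nonzero components at $\kappa_n$ distinct eigenvalues $\omega$ of $[H_S,\cdot\,]$. The numbers $e^{-i\tau t\omega}$ are also distinct for small $t>0$. So the first $\kappa_n$ iterates of $b(t)$ under the limiting map are independent. Independence persists for small $\varepsilon>0$. ∎

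It remains to show that the reached modes are damped. Let $\mathcal I=\{\nu:1\le\nu<n/2-1\}$ and define
$$g_\nu(t)=\sum_{|x|=\nu}\left\|\langle1|e^{-itH}|0\rangle\,|x\rangle\right\|^2,\qquad\Phi_J(t)=\frac14\sum_{\nu\in\mathcal I}\binom n\nu g_\nu(t),$$
where $x$ runs over the system basis states with $\nu$ ones. Note that $\Phi_{sJ}(t)=\Phi_J(st)$.

**Lemma 13** (Damping). *Let $n\ge5$.*

*(a) If $\kappa\ge\kappa_n$, then $\Lambda\ge\Phi_J(\tau)-2^{n-1}$.*

*(b) Suppose that all $|J_{ij}|\le1$ and $\sum_jJ_{0j}^2\ge n/4$. For each $\beta\in(0,1]$, we have $\Phi_J(t)\ge c\beta^2D_n$ for all $t\in[0,1]$ outside a set of measure at most $\beta$. Here $c>0$ is an absolute constant.*

*Proof.* (a) The eigenvalues of $T_0$ on $\mathcal S_n$ are those on $\mathcal K$ and at most $2^{n-1}$ others. Schur's inequality bounds the sum of their squared moduli by $\sum_e\|T_0e\|_2^2$, for any orthonormal basis $\{e\}$ of $\mathcal S_n$. Hence
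$$\Lambda+2^{n-1}\ge\sum_e\left(1-\|T_0e\|_2^2\right),$$
and every term on the right is nonnegative. We keep only the elements
$$e=\left(|x\rangle\langle y|-\Theta|x\rangle\langle y|\Theta\right)/\sqrt2,\qquad|x|=|y|=\nu\in\mathcal I.$$
The operator $T_0(|x\rangle\langle y|)$ is supported on weights at most $\nu+1<n/2$, so it is orthogonal to its flip. Thus $\|T_0e\|_2=\|T_0(|x\rangle\langle y|)\|_2$.

Put
$$p_-(x)=\tfrac12\|U_{10}|x\rangle\|^2,\qquad p_+(x)=\tfrac12\|U_{01}|x\rangle\|^2,\qquad p_0=1-p_--p_+.$$
The components of $T_0(|x\rangle\langle y|)$ at weights $\nu-1$, $\nu$ and $\nu+1$ are orthogonal. By Cauchy-Schwarz and $p_-(y)\le\frac12$,
$$\|T_0(|x\rangle\langle y|)\|_2^2\le\sum_{a\in\{-,0,+\}}p_a(x)p_a(y)\le1-\tfrac12p_-(x).$$
Summing over $x$, $y$ and $\nu$ proves (a).

(b) On $W_{n+1,\nu}$, the two off-diagonal ancilla blocks of $e^{-itH}$ have equal Hilbert-Schmidt norm. So the trace of $Z_0e^{-itH}Z_0e^{itH}$ on this space is $\dim W_{n+1,\nu}-4g_\nu(t)$. In an eigenbasis of $H$ on this space,
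$$g_\nu(t)=\frac14\sum_{a,b}|\langle a|Z_0|b\rangle|^2\left(1-\cos((E_a-E_b)t)\right).$$
Therefore $\Phi_J(t)=\sum_l\gamma_l(1-\cos\omega_lt)$ with $\gamma_l\ge0$. We estimate two moments of the $\omega_l$. The constants $c_i>0$ below are absolute.

For each $j$, the matrix $[H,Z_0]$ on $W_{n+1,\nu}$ has $2\binom{n-1}{\nu-1}$ entries equal to $\pm4J_{0j}$. Hence
$$\sum_l\gamma_l\omega_l^2=2\Big(\sum_jJ_{0j}^2\Big)\sum_{\nu\in\mathcal I}\frac\nu n\binom n\nu^2\ge c_1nD_n.$$
Here we used that the last sum is positive for $n\ge5$ and is asymptotic to $D_n/4$.

With $h_{ij}=X_iX_j+Y_iY_j$ and $j,l\ge1$, the Pauli relations give
$$[H,[H,Z_0]]=8\sum_jJ_{0j}^2(Z_0-Z_j)+4\sum_{j\ne l}J_{0j}\left(J_{0l}Z_0h_{jl}-J_{jl}Z_jh_{0l}\right).$$
By orthogonality of Pauli strings, its squared norm is at most $160n^22^{n+1}$. Hence
$$\sum_l\gamma_l\omega_l^4\le20n^22^n\binom n{\lfloor n/2\rfloor}\le c_2n^2D_n.$$

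Use $1-\cos y\ge y^2/2-y^4/24$ at $t_0=c_3/\sqrt n$, with $c_3\le1$ small. This gives $\Phi_J(t_0)\ge c_4D_n$. Since $1-\cos\omega t_0\le2\min\{\omega^2,1\}$,
$$\Gamma:=\sum_l\gamma_l\min\{\omega_l^2,1\}\ge c_4D_n/2.$$

Put $\theta=\beta/10$. Call $l$ *bad at $t$* if $\operatorname{dist}(\omega_lt,2\pi\mathbb Z)<\theta\min\{|\omega_l|,1\}$. The set of such $t\in[0,1]$ has measure at most $\theta$ when $|\omega_l|\le1$. Otherwise its measure is at most $(|\omega_l|/2\pi+2)\cdot2\theta/|\omega_l|\le5\theta$.

By Markov's inequality, outside a set of measure at most $10\theta=\beta$ the bad indices carry at most half of $\Gamma$. Every other index satisfies $1-\cos\omega_lt\ge2\pi^{-2}\theta^2\min\{\omega_l^2,1\}$. So $\Phi_J(t)\ge\theta^2\Gamma/\pi^2$ outside that set. ∎

**Theorem 14.** *Call $m$ attainable for the system (3)–(5) if, for all sufficiently small $\delta>0$, the system is convergent and recalls $m$ inputs to accuracy $e^{-m/2}$. In that case (6) holds for every fading memory map.*

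*(i) For each $\tau>0$ and almost every $J$, every $m$ with $7n\le m\le\Lambda/9$ is attainable.*

*(ii) Let $\tau=1$, and for each $n$ let the $J_{ij}$ be independent and uniform on $[-1,1]$. Almost surely, $\lfloor4^n/n^9\rfloor$ is attainable for all large $n$.*

*(iii) With the same couplings, let $\tau$ be independent and uniform on $(0,1]$. There is an absolute constant $c'>0$ such that, for each $\beta\in(0,1)$ and all large $n$, $\lfloor c'\beta^2D_n\rfloor$ is attainable with probability at least $1-\beta$.*

*Proof.* The bound (6) follows from Lemma 4.

(i) Let $J$ be generic. Lemma 10 and Theorem 2 give convergence and
$$\rho_{k-1}\otimes\sigma_k=2^{-n-1}I+\delta\left(\tfrac12\xi_{k-1}\otimes I+2^{-n-1}x_kZ_0\right)+O(\delta^2).$$
The first term contributes nothing to $z_k$. By Lemma 11, a linear map independent of $\delta$ sends $z_k/\delta$ to $(\xi_{k-1},x_k)+O(\delta)$. This recovers $u_k$ up to $O(\delta)$. The strict inequality (8) recovers the earlier inputs for small $\delta$.

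(ii) By Hoeffding's inequality, $\sum_jJ_{0j}^2\ge n/4$ except with probability at most $e^{-n/72}$. Write $J=tJ'$ with $t=\max|J_{ij}|$. The variable $t$ is independent of $J'$ and has density at most $n(n+1)/2\le n^2$ on $[0,1]$. Also $|J'_{ij}|\le1$, $\sum_j(J'_{0j})^2\ge\sum_jJ_{0j}^2$ and $\Phi_J(1)=\Phi_{J'}(t)$.

Apply Lemma 13(b) to $J'$ with $\beta=n^{-4}$, and then Lemmas 12 and 13(a) to $J$. Except with probability at most $n^{-2}+e^{-n/72}$,
$$\Lambda\ge cn^{-8}D_n-2^{n-1}.$$
For large $n$ this exceeds $9\cdot4^n/n^9$. The exceptional probabilities are summable, so (i) and the Borel-Cantelli lemma prove the claim.

(iii) Apply Lemma 13(b) directly to $J$, with $\beta/2$ in place of $\beta$. Except with probability at most $\beta/2+e^{-n/72}$, we obtain $\Lambda\ge c\beta^2D_n/4-2^{n-1}$. The claim follows from (i) and Fubini's theorem. ∎

### E. Resource bounds

The next proof uses the Borsuk-Ulam argument from the theory of nonlinear widths [18]. We need it in this form: a continuous map from the boundary of $[0,1]^{D+1}$ to $\mathbb R^D$ takes equal values at two points $a$ and $\mathbf 1-a$. In some coordinate, one of these points has the entry $0$ and the other has the entry $1$.

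**Theorem 15.** *Consider any convergent system, classical or quantum.*

*(a) Suppose it has $V$ features, each continuous in the history. Then it recalls at most $V$ inputs. On some Lipschitz target, every function of the features has error at least $w_V/2$.*

*(b) Suppose its state is determined by $D\ge1$ real numbers that are continuous in the history, and its features are functions of the previous state and the current input. Then it recalls at most $D+1$ inputs. With $s=\lceil\log_2(D+1)\rceil$, there is a Lipschitz target, depending only on $D$ and $w$, on which every such system has error at least $w_{D+s}/2$.*

*Proof.* (a) Vary $u_0,\ldots,u_{-V}$ and set older inputs to zero. We obtain two histories with equal features and with entries $0$ and $1$ at some delay $j\le V$. That input is not recalled. The target $w_ju_{-j}$ gives the error bound.

(b) In the same way, there are two input strings of length $D+1$ that lead to the same state. Their entries are $0$ and $1$ at some position $i\le D$, counted backwards from zero. Appending one common input gives equal features, so $D+2$ inputs are not recalled.

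For $a\in\{0,1\}$, let $\mathcal A_a$ be the set of histories whose last $s$ inputs are the binary digits of some $j\le D$ and for which $u_{-s-j}=a$. The two sets are at distance at least $w_{D+s}$. So the Lipschitz functional $F(u)=\operatorname{dist}_w(u,\mathcal A_0)$ vanishes on $\mathcal A_0$ and is at least $w_{D+s}$ on $\mathcal A_1$. Append the digits of $i$ to both strings. The outputs agree, while one history lies in $\mathcal A_0$ and the other in $\mathcal A_1$. ∎

The last construction stores a cyclic delay line [21] in the coherences of a quantum state. It uses a random reset as in [6]. Damped modes at roots of unity also appear in [10], with one physical mode for each delay.

Let $n\ge2$ and let $q$ be the largest prime with $q\le2^n-2$. Put $d=q+1$ and $L=d^2-d+1$. The prime number theorem gives $L=(1-o(1))4^n$. By Singer's theorem [19], there are $s_1,\ldots,s_d\in\mathbb Z_L$ whose differences $s_a-s_b$, $a\ne b$, give each nonzero residue exactly once.

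Let $U|a\rangle=e^{2\pi is_a/L}|a\rangle$ on $d$ of the basis states, and let $U$ fix the others. Let $\Pi_j$ be the projector onto $U^jd^{-1/2}\sum_{a=1}^d|a\rangle$, and let $\Pi_\varnothing$ be the projector onto one unused basis state. For $\eta\in(0,\frac12)$ and $r=\eta^{1/L}$, define the CPTP map
$$T(u)\rho=rU\rho U^\dagger+(1-r)\operatorname{Tr}(\rho)\left(u\Pi_0+(1-u)\Pi_\varnothing\right).\tag{11}$$

**Theorem 16.** *System (11) is convergent. The outcome probabilities of one fixed measurement recall $L$ inputs to accuracy $\eta$. For each input and each time, the outcome frequencies from $S\ge L^3\eta^{-4}\ln(2L/\beta)$ independent copies recover all $L$ inputs within $2\eta$, with probability at least $1-\beta$.*

*Proof.* The map contracts traceless operators by the factor $r$. Its steady state is
$$\rho_0=\sum_{j=0}^{L-1}a_j\Pi_j+\Big(1-\sum_ja_j\Big)\Pi_\varnothing,\qquad a_j=(1-r)r^j\sum_{l\ge0}\eta^lu_{-j-lL}.$$
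The number $\hat u_j=(1-\eta)a_j/((1-r)r^j)$ is a convex combination of inputs with weight $1-\eta$ on $u_{-j}$. So $|\hat u_j-u_{-j}|\le\eta$.

The $\Pi_j$ form an equiangular tight frame [20]. Indeed, since the $s_a$ are distinct, $(d/L)\sum_j\Pi_j$ is the projector onto the $d$ states. The difference property gives $\operatorname{Tr}(\Pi_i\Pi_j)=(d-1)/d^2$ for $i\ne j$.

Measure the effects $(d/L)\Pi_j$ together with the complementary projector. The probabilities $P_j=(d/L)\operatorname{Tr}(\Pi_j\rho_0)$ satisfy $\sum_jP_j=\sum_ja_j$ and
$$a_j=dP_j-\frac{d-1}{L}\sum_iP_i.$$
This proves the claim on recall.

With frequencies in place of probabilities, the right side is the mean of $S$ independent variables in an interval of length $d$, and $d^2\le2L$. By Hoeffding's inequality, all $L$ estimates are within $\eta^2/L$ of the $a_j$, except with probability at most $2Le^{-S\eta^4/L^3}\le\beta$. Finally, $1-\eta\le L(1-r)$ and $r^j\ge\eta$, so each $\hat u_j$ changes by at most $\eta$. ∎

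## References

[1] J. Chen and H. I. Nurdin, Quantum Inf. Process. **18**, 198 (2019); arXiv:1901.01653.

[2] K. Fujii and K. Nakajima, Phys. Rev. Applied **8**, 024030 (2017).

[3] S. Boyd and L. O. Chua, IEEE Trans. Circuits Syst. **32**, 1150 (1985).

[4] L. Grigoryeva and J.-P. Ortega, Neural Netw. **108**, 495 (2018); J. Mach. Learn. Res. **19**(24), 1 (2018).

[5] L. Gonon, L. Grigoryeva and J.-P. Ortega, Ann. Appl. Probab. **33**, 28 (2023).

[6] J. Chen, H. I. Nurdin and N. Yamamoto, Phys. Rev. Applied **14**, 024065 (2020).

[7] J. Nokkala et al., Commun. Phys. **4**, 53 (2021).

[8] A. Sannia et al., Quantum **8**, 1291 (2024).

[9] L. Gonon, R. Martínez-Peña and J.-P. Ortega, arXiv:2506.16332.

[10] P. J. Ehlers et al., arXiv:2608.10382.

[11] S. Tariq et al., arXiv:2607.18552.

[12] S. Čindrak, L. Jaurigue and K. Lüdge, arXiv:2409.12079.

[13] M. J. Kim, J. Bang and T. Kim, arXiv:2611.38598.

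[14] G. Ballarin, L. Grigoryeva and J.-P. Ortega, arXiv:2305.01457, and references therein.

[15] B. Ninness and F. Gustafsson, IEEE Trans. Autom. Control **42**, 515 (1997).

[16] Y. Huang, arXiv:2104.02053.

[17] S. T. Merkel, C. A. Riofrío, S. T. Flammia and I. H. Deutsch, Phys. Rev. A **81**, 032126 (2010).

[18] R. A. DeVore, R. Howard and C. Micchelli, Manuscripta Math. **63**, 469 (1989).

[19] J. Singer, Trans. Amer. Math. Soc. **43**, 377 (1938).

[20] P. Xia, S. Zhou and G. B. Giannakis, IEEE Trans. Inf. Theory **51**, 1900 (2005).

[21] A. Rodan and P. Tiňo, IEEE Trans. Neural Netw. **22**, 131 (2011).

[22] M. Baumann, J. Stein and C. Linnhoff-Popien, arXiv:2610.26228.

[23] W. Xia, S. Cao, X. Qiu and X. Li, arXiv:2607.12035.

[24] P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, 1970), Chap. 3.
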